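# The simple biset functors in characteristic zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for the evaluation of every simple biset functor over $\mathbb C$ at every finite group. This constructs all simple modules of all complex double Burnside algebras. We then determine the category of $p$-biset functors over $\mathbb C$ up to equivalence, including its blocks and its center. Finally, we show that the Burnside functor on all finite groups is its own center in the sense of Bouc and Romero.

## 1. Introduction

Groups are finite and coefficients are complex, unless stated otherwise.

Bouc [B1] parametrized the simple biset functors $S_{H,V}$ by a group $H$ and a simple $\mathbb C\mathrm{Out}(H)$-module $V$. The nonzero spaces $S_{H,V}(G)$ are exactly the simple modules of the double Burnside algebra $\mathbb CB(G,G)$. In general they were known only as the image of a linear map [B2, Theorem 4.3.20], or through the rank of a bilinear form [BST1, Theorem 7.1]. The absence of a closed formula is stressed in [BST2]. Formulas were known in special cases:

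- for primitive $V$ [B1, Proposition 20];
- for the composition factors of the Burnside and character functors [B2];
- when all sections of $G$ isomorphic to $H$ are minimal [BST2];
- when $H$ is a $p$-group and $V$ is trivial [B4].

Theorem A treats all $H$, $V$ and $G$.

Bouc and Romero [BR] introduced the center of a Green biset functor in order to split categories of biset functors. Their first example is Bouc's decomposition of $p$-biset functors by atoric groups [B3]. Theorems B and C compute the center and the finest decomposition, for $p$-groups and for all groups respectively.

### 1.1. Notation

Let $\mu$ be the Möbius function of the subgroup lattice. For $N\trianglelefteq T$, Bouc's deflation number is
$$m_{T,N}=\sum_{U\le T,\ UN=T}\frac{\mu(U,T)}{[T:U]}.$$

An irreducible module $\lambda$ of $GL_n(q)$ is labelled by one partition for each cuspidal representation. An irreducible module of $\Omega\wr S_n$ is labelled by one partition for each irreducible character of $\Omega$. In both cases, $\lambda^\circ$ denotes the partition attached to the trivial character, normalized so that the trivial module has one row. We write $[\kappa]$ for the unipotent module with partition $\kappa$, and $\mathrm{St}_r=[1^r]$. The content $c(\square)$ of a box is its column minus its row.

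Let $\mathrm{Inj}(X,Y)$ be the set of injective maps between $\mathbb F_q$-spaces of dimensions $r$ and $n$. Let $\mathrm{Inj}_\Omega(r,n)$ be the set of $r$-tuples in $\{1,\dots,n\}\times\Omega$ with distinct first coordinates, which we call *positions*. Such tuples are embeddings of free $\Omega$-sets. By Pieri's rule [Z], the space of functions on either set is the multiplicity-free bimodule
$$\bigoplus \nu\otimes\lambda^*. \tag{1}$$
Here $\lambda$ runs over the irreducibles in rank $r$, and $\nu$ over those obtained by adding a horizontal strip of $n-r$ boxes to $\lambda^\circ$. In the linear case, let $J(X,Y)$ be the component $[n-r,1^r]\otimes\mathrm{St}_r^*$ if $n>r$, and $0$ otherwise.

### 1.2. The formula

Fix $H$ and put $\bar H=H/\mathrm{Soc}(H)$. A *cover* is a surjection $\pi:T\to\bar H$. It is *simple* if its kernel is a minimal normal subgroup. If this kernel is abelian, the *type* of the cover is the isomorphism class of the kernel as an $\bar H$-module. Otherwise the type is the isomorphism class of the cover itself.

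For a cover $\pi$ and a type $i$, let $R_i$ be the intersection of $\ker\pi$ with the kernels of all maps from $T$ onto simple covers of type $i$, over $\bar H$. Put $T_i=T/R_i$. Let $I$ be the set of types with $H_i\ne\bar H$, and put
$$R_\pi=\ker\pi\cap\bigcap_{i\in I}R_i,\qquad \mathcal E_i=\mathrm{Epi}_{\bar H}(T_i,H_i).$$
By Lemma 2, the surjections $T\to H$ lifting $\pi$ form the set $\prod_{i\in I}\mathcal E_i$. Call $\pi$ *liftable* if this set is nonempty. For liftable $\pi$ we define spaces $J_i\subseteq M_i$ of functions on $\mathcal E_i$. The coordinates used below are constructed in §§5–6.

**Nonabelian types.** Let the type be $L\to\bar H$, with kernel $N$, and put
$$\Omega=\mathrm{Aut}_{\bar H}(L),\qquad u=|N|\,m_{L,N}/|\Omega|.$$
Then $H_i=L^r$ and $T_i=L^n$ are fibre powers, and $\mathcal E_i=\mathrm{Inj}_\Omega(r,n)$. Let $M_i$ be the space of all functions. Let $J_i$ be the sum of the components (1) for which $\nu^\circ/\lambda^\circ$ has a box of content $u-r$.

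**Abelian types.** Let the type be the simple module $A$, with $\mathrm{End}_{\bar H}(A)=\mathbb F_q$. Put
$$Z=Z^1(\bar H,A),\qquad C=\ker\big(H^2(\bar H,A)\to H^2(H_i,A)\big),$$
$$X=Z^1(H_i,A)/Z,\qquad Y=Z^1(T_i,A)/Z,$$
with $r=\dim X$ and $n=\dim Y$. Then $\mathcal E_i$ is the set $\mathrm{Inj}_{Z,C}(X,Y)$ of linear maps
$$\begin{pmatrix}1&a&e\\0&f&b\\0&0&1\end{pmatrix}:Z\oplus X\oplus C\to Z\oplus Y\oplus C,\qquad f\in\mathrm{Inj}(X,Y).$$
Let $M_i$ be the space of functions invariant under conjugation by $\ker(H_i\to\bar H)$. Fix a nontrivial additive character $\chi$ of $\mathbb F_q$. We set $J_i=0$ except in the following four cases, where $A=\mathbb F_p$ means the trivial module.

1. If $C=0$ and $|Z|=|A|$, then $J_i$ consists of the functions $v(f)$ with $v\in J(X,Y)$.
2. If $A=\mathbb F_p$ and $Z=C=0$, then $J_i$ is the sum of the components (1) in which $\lambda^\circ$ has $r-1$ rows and $\nu^\circ$ has $r$ rows.
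3. If $A=\mathbb F_p$, $Z=0$ and $C=\mathbb F_p$, then $J_i$ is spanned by the functions $v(f)\chi(\eta b)$. Here $\eta\in Y^*$, and $v\in J(X,\ker\eta)$ is extended by zero.
4. If $A=\mathbb F_p$ and $Z=C=\mathbb F_p$, then $J_i$ is spanned by the functions $v(f)\,\chi(t(ax+e))\,\mathbf 1_{fx+b=y}$. Here $v\in J(X,Y)$, $t\in\mathbb F_p^\times$, $x\in X$ and $y\in Y$.

For every type, let $Q_i$ be the orthogonal complement of $J_i$ in $M_i$.

**Theorem A.** *For all $H$, $V$ and $G$,*
$$S_{H,V}(G)\cong\bigoplus_{(T,\pi)}\Big(V\otimes\bigotimes_{i\in I}Q_i\Big)^{\Sigma(T,\pi)}.$$
*The sum is over the $G\times\mathrm{Aut}(H)$-orbits of pairs consisting of a subgroup $T\le G$ and a liftable cover $\pi:T\to\bar H$ with $m_{T,R_\pi}\ne0$. The stabilizer $\Sigma(T,\pi)$ acts on $V$ through $\mathrm{Aut}(H)$, and on $\bigotimes Q_i$ by permuting the lifts of $\pi$.*

In particular, $S_{H,V}(G)=0$ exactly when all these spaces of invariants vanish. When the $J_i$ contribute nothing, the formula becomes
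$$S_{H,V}(G)\cong\bigoplus_{(T,N)}V^{N_G(T,N)}, \tag{2}$$
summed over the conjugacy classes of sections $T/N\cong H$ with $m_{T,R_\pi}\neq0$.

### 1.3. Blocks and centers

Let $\Delta_{H,V}$ be the standard functor with top $S_{H,V}$, recalled in §2. For each primitive character $\xi$ of $(\mathbb Z/p^k)^\times$, with $k\ge0$, define a *chain* of pairs $(H_j,V_j)$, $j\geq0$, as follows.

- If $k\ge1$, let $H_j=C_{p^k}\times C_p^j$. Let $V_j$ be induced from the module $\xi\otimes\mathrm{St}_j$ of the stabilizer of $C_p^j$ in $\mathrm{Aut}(H_j)$. This stabilizer acts on $H_j/C_p^j$ and on $C_p^j$.
- If $k=0$, let $(H_0,V_0)=(1,\mathbb C)$, and $(H_j,V_j)=(C_p^{j+1},[2,1^{j-1}])$ for $j\ge1$.

Write $S_j$ and $\Delta_j$ for the corresponding functors.

**Theorem B.** *The following hold in the category of biset functors on $p$-groups.*

*(a) If $(H,V)$ is in no chain, then $S_{H,V}=\Delta_{H,V}$. This functor is projective and injective, and forms a block by itself.*

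*(b) In each chain there are exact sequences $0\to S_{j+1}\to\Delta_j\to S_j\to0$.*

*(c) Each chain forms a block, equivalent to the representations of the zigzag quiver*
$$0\rightleftarrows1\rightleftarrows2\rightleftarrows\cdots.$$
*The relations are that two consecutive steps in the same direction give zero, the $2$-cycle at $0$ is zero, and the two $2$-cycles at each $j\ge1$ are equal.*

*(d) The center of the category is the product of one copy of $\mathbb C$ for each pair in (a), and one algebra $\mathbb C\oplus\mathbb C^{\mathbb N}$ for each $\xi$, where $\mathbb C^{\mathbb N}$ is an ideal of square zero. For every $p$-group $G$, the algebra $\mathbb CB(G,G)$ has finite representation type.*

The case $k=j=0$ of (b) is the Bouc–Thévenaz sequence for the Dade group [BT], which we use. The pairs $(H_1,V_1)$ occur among the composition factors of the monomial Burnside functor found in [AC].

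For all finite groups the situation is opposite.

**Theorem C.** *For every subring $R\subseteq\mathbb C$, the canonical morphism $RB\to Z(RB)$ of Green biset functors on all finite groups is an isomorphism. In particular, the category of all biset functors over $R$ has center $R$ and is indecomposable.*

We start from Bouc's bilinear form [B4]. We factor it using the idea of crowns, due to Gaschütz and extended in [DL]. We diagonalize the factors by a branching argument of Jucys–Murphy type and by a Fourier recursion in the style of Bernstein and Zelevinsky. The use of a deformation parameter is suggested by [K] and [BÖ]. The zigzag quiver also describes the nonsemisimple blocks of Deligne's category $\mathrm{Rep}(S_t)$ [CO].

## 2. The Gram operator

For a homomorphism $f:T\to H$, let $f^*\in B(T,H)$ and $f_*\in B(H,T)$ be the associated bisets. Put
$$\tilde e_T=\sum_{U\le T}\frac{\mu(U,T)}{[T:U]}\,\mathrm{Ind}_U^T\mathrm{Res}^T_U .$$
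This is multiplication by the primitive idempotent $e_T^T\in\mathbb CB(T)$. It is killed by restriction to proper subgroups, and it kills induction from them. For every biset functor $F$, we have [B2, Proposition 6.5.5]
$$F(G)\cong\bigoplus_{T\le G\text{ up to conjugacy}}\big(\tilde e_TF(T)\big)^{N_G(T)}. \tag{3}$$
For $N\trianglelefteq T$ and $N\le W\le T$, we have [B4, §3]
$$\sum_{UN=W}|U|\,\mu(U,T)=m_{T,N}\,|W|\,\mu(W,T). \tag{4}$$
Consequently $\mathrm{Def}^T_{T/N}\,\tilde e_T\,\mathrm{Inf}_{T/N}^T=m_{T,N}\,\tilde e_{T/N}$.

Let $\bar B(G,H)$ be $\mathbb CB(G,H)$ modulo the morphisms that factor through groups smaller than $H$. Put $\Delta_{H,V}=\bar B(-,H)\otimes_{\mathrm{Out}(H)}V$. Then $S_{H,V}=\Delta_{H,V}/\mathrm{Rad}_{H,V}$, where $\mathrm{Rad}_{H,V}(G)$ consists of the elements killed by all morphisms from $G$ to $H$ [BST1, §4].

For $f,g\in\mathrm{Epi}(T,H)$, put
$$\gamma(f,g)=\sum_{U\le T,\ f|_U=g|_U,\ f(U)=H}\frac{\mu(U,T)}{[T:U]}.$$
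Let $\Gamma_{T,H}$ be the operator with this real symmetric matrix. It commutes with $\mathrm{Aut}(T)\times\mathrm{Aut}(H)$. Throughout, we identify functions on a finite set with formal sums of its elements.

The next lemma is essentially in [B4, §3].

**Lemma 1.** *(a) As $\mathrm{Aut}(T)$-modules,*
$$\tilde e_T\mathrm{Rad}_{H,V}(T)\cong(\ker\Gamma_{T,H}\otimes V)^{\mathrm{Aut}(H)},\qquad \tilde e_TS_{H,V}(T)\cong(\mathrm{im}\,\Gamma_{T,H}\otimes V)^{\mathrm{Aut}(H)}.$$

*(b) We have $\gamma(f,g)=0$ unless $(f,g)(T)$ contains the diagonal of $H\times H$. If it does, put $N=f(\ker g)$. Then*
$$\gamma(f,g)=m_{T,\ker f\cap\ker g}\;\mu_{\trianglelefteq H}(1,N)/|N|,$$
*where $\mu_{\trianglelefteq H}$ is the Möbius function of the lattice of normal subgroups. In particular, $\gamma(f,g)=0$ unless $f$ and $g$ agree modulo $\mathrm{Soc}(H)$.*

*Proof.* (a) The space $\bar B(T,H)$ has a basis of elements $\mathrm{Ind}_U^Tg^*$, indexed by the conjugacy classes of pairs $(U,g)$ with $g\in\mathrm{Epi}(U,H)$. Hence $g\otimes v\mapsto\tilde e_Tg^*\otimes v$ identifies $(\mathbb C\mathrm{Epi}(T,H)\otimes V)^{\mathrm{Aut}(H)}$ with $\tilde e_T\Delta_{H,V}(T)$.

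The only transitive $(H,T)$-bisets that can act nontrivially on this space are the $f_*$ with $f$ surjective. The element $f_*\tilde e_Tg^*$ acts on $V$ as $\sum_{\alpha\in\mathrm{Aut}(H)}\gamma(f,\alpha g)\alpha$. So $f_*$ sends an invariant vector $\sum g\otimes v_g$ to $|\mathrm{Aut}(H)|\sum_g\gamma(f,g)v_g$. This proves (a).

(b) The condition on $U$ says that $(f,g)(U)$ is the diagonal. The subgroups of $H\times H$ containing the diagonal are the groups $H\times_{H/N}H$ with $N\trianglelefteq H$. Now apply (4) to $\ker f\cap\ker g$. Finally, $\mu_{\trianglelefteq H}(1,N)\neq0$ forces $N$ to be a product of minimal normal subgroups. ∎

## 3. Factorization

In this section, products of covers are fibre products over $\bar H$.

**Lemma 2.** *Each $T_i$ is a product of simple covers of type $i$. A subgroup of $\prod_{i\in I}T_i$ that maps onto $\bar H$ and onto each $T_i$ is the whole group. Hence $T/R_\pi=\prod T_i$ and $H=\prod H_i$, and the surjective lifts of $\pi$ form the set $\prod\mathcal E_i$.*

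*Proof.* Write $R_i$ as an irredundant intersection of kernels $K_j$ of maps onto simple covers of type $i$. The group $\ker\pi\cap\bigcap_{l\ne j}K_l$ is normal and is not contained in $K_j$. It therefore maps onto $\ker\pi/K_j$. Thus $T_i=\prod_j T/K_j$.

Now consider any product of simple covers, with kernel $K=\prod N_j$, and a simple quotient cover with kernel $K/K'$. Then $K=K'\times N_j$ for some $j$. If $N_j$ is abelian, then $K/K'\cong N_j$ as modules. If it is not, then $K'=C_K(N_j)=\prod_{l\ne j}N_l$, and the quotient is the $j$-th factor. In either case the quotient has the type of a factor.

It follows that $T_i$ and a product of other $T_l$ have no common quotient cover except $\bar H$. Goursat's lemma and induction give the second assertion. The remaining assertions follow, since $\mathrm{Soc}(H)$ is a direct product of minimal normal subgroups. ∎

**Proposition 3.** *Let $\Gamma_i$ be the submatrix of $\Gamma_{T_i,H_i}$ indexed by $\mathcal E_i$. Then*
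$$\Gamma_{T,H}=\bigoplus_\pi\ m_{T,R_\pi}\bigotimes_{i\in I}\Gamma_i .$$

*Proof.* Lemma 1(b) gives the direct sum. Fix $\pi$. The conditions on $U$ in the definition of $\gamma$ depend only on $UR_\pi$. By (4), we may extract the factor $m_{T,R_\pi}$ and assume that $T=\prod T_i$.

By Lemma 2, a maximal subgroup of $T$ that maps onto $\bar H$ is the preimage of a maximal subgroup of some $T_i$. The index $i$ is unique, because $R_iR_l=\ker\pi$ for $l\neq i$.

By the crosscut formula, $\mu(U,T)=\sum(-1)^{|\mathcal S|}$, summed over the sets $\mathcal S$ of maximal subgroups with intersection $U$. Suppose that $U$ maps onto $\bar H$. Then $\mu(U,T)=0$ unless $U=\prod U_i$ for subgroups $U_i\le T_i$ mapping onto $\bar H$. In that case $\mu(U,T)=\prod\mu(U_i,T_i)$ and $[T:U]=\prod[T_i:U_i]$.

The conditions $f|_U=g|_U$ and $f(U)=H$ hold exactly when they hold in each factor. So the sum defining $\gamma$ factors. ∎

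Inner automorphisms of $H$ act trivially on $V$. We may therefore restrict $\Gamma_i$ to $M_i$ when applying Lemma 1(a). By (3), Theorem A follows from the equality
$$\ker(\Gamma_i|_{M_i})=J_i. \tag{5}$$
This equality also shows that $\bigotimes Q_i$ is stable under $\Sigma(T,\pi)$. We prove it in §§4–6.

## 4. Two model operators

For an $\mathbb F_q$-space $D$ of dimension $j$, put $\mu(D)=(-1)^jq^{\binom j2}$. On $\mathrm{Inj}_{Z,C}(X,Y)$, define
$$\Gamma_{Z,C}(x)\,\varphi=\sum_{\substack{D\le Z\oplus Y\\ D\cap\mathrm{im}\,\varphi=0}}\mu(D)\,x^{\dim D}\sum_{\phi:X\oplus C\to D}(\varphi+\phi).$$

Call $f,g\in\mathrm{Inj}_\Omega(r,n)$ *compatible* if, whenever $f_j$ and $g_l$ have the same position, we have $j=l$ and $f_j=g_j$. Their *distance* $s$ is the number of $j$ with $f_j\ne g_j$. Let $\Gamma_\Omega(u)$ have the entry
$$(-1/|\Omega|)^s\prod_{j=r+s}^{n-1}(u-j)$$
at each compatible pair, and $0$ elsewhere.

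**Proposition 4.** *On the component $\nu\otimes\lambda^*$ of (1), the operators $\Gamma_{0,0}(x)$ and $\Gamma_\Omega(u)$ act respectively by*
$$\prod_{\square\in\nu^\circ/\lambda^\circ}\big(1-xq^{\,r+c(\square)}\big)\qquad\text{and}\qquad\prod_{\square\in\nu^\circ/\lambda^\circ}\big(u-r-c(\square)\big).$$

*Proof.* Fix $\lambda$, and write $\Gamma^{(n)}$ for either operator. It acts on $\nu\otimes\lambda^*$ by a polynomial $p_\nu$. We use induction on $n$, starting from $\Gamma^{(r)}=1$.

*Step 1: a recursion.* Let $\rho$ be the projection onto the injections into a fixed hyperplane $Y'$, or onto the tuples avoiding position $n$. We claim that
$$\rho\,\Gamma^{(n)}=\Gamma^{(n-1)}(\rho-x\theta),\quad\text{respectively}\quad\rho\,\Gamma^{(n)}=\Gamma^{(n-1)}\big((u-n+1)\rho-\theta\big), \tag{6}$$
for an operator $\theta$ independent of the parameter.

In the linear case, put $\theta g=\sum_{\ell\not\subset Y'}\mathrm{pr}_\ell\, g$, omitting noninjective terms. Here $\mathrm{pr}_\ell$ is the projection to $Y'$ along the line $\ell$. The subspaces $D\le Y'$ contribute $\Gamma^{(n-1)}\rho$. Any other $D$ equals $D'\oplus\ell$, with $D'=D\cap Y'$, for exactly $q^{\dim D'}$ lines $\ell$. Since $\mu(D)=-q^{\dim D'}\mu(D')$, these subspaces contribute $-x\Gamma^{(n-1)}\theta$.

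In the wreath case, put $\theta g=0$ if $g$ avoids position $n$. Then (6) is immediate on $g$. If $g_j$ has position $n$, put $\theta g=|\Omega|^{-1}\sum g'$, where $g'$ is obtained by replacing $g_j$ with any entry whose position is unused by $g$.

Let $f$ avoid position $n$. If $f$ is incompatible with $g$, it is incompatible with every $g'$. Suppose it is compatible with $g$ at distance $s$. Then one $g'$ is compatible with $f$ at distance $s-1$, and $(n-r-s)|\Omega|$ are compatible at distance $s$. If $r+s=n$, this gives (6) directly. Otherwise (6) follows from
$$(u-r-s+1)-(n-r-s)=u-n+1.$$

*Step 2: branching.* For $n>r$, the translates of $\rho$ have no common kernel. So $\rho$ maps $\nu\otimes\lambda^*$ nontrivially to some component $\nu^-\otimes\lambda^*$ in rank $n-1$. The map $\rho$ is equivariant for the stabilizer of $Y'$, or of position $n$. By Frobenius reciprocity and Pieri's rule, $\nu$ is obtained by adding one box $\square$ to $(\nu^-)^\circ$.

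By (6), we have $p_\nu=p_{\nu^-}\cdot(1-ax)$, respectively $p_\nu=p_{\nu^-}\cdot(u-a)$, for some constant $a$. It remains to find $a$.

*Step 3: the linear case.* For a line $\ell\le Y$, let $\varepsilon_\ell$ be the average of the group $1+\mathrm{Hom}(Y/\ell,\ell)$. The element $z_Y=\sum_\ell\varepsilon_\ell$ is central in $\mathbb CGL(Y)$. Separating the lines in $fX$ from the others gives
$$q^r(z_Yf-fz_X)=\sum_{\ell\not\subset fX}\ \sum_{\phi:X\to\ell}(f+\phi).$$
The right side is the coefficient of $-x$ in $\Gamma^{(n)}f$. Hence $a=q^r(\omega_\nu-\omega_{\nu^-})$, where $\omega_\nu$ is the scalar by which $z_Y$ acts on $\nu$.

The trace of $\varepsilon_\ell$ on $\nu$ is the dimension of the Harish-Chandra restriction of $\nu$ to $GL_1\times GL_{n-1}$. This restriction removes one box from a partition $\nu(\tau)$, where $\tau$ is a character of $GL_1$. Green's degree formula [M, IV.6] therefore gives
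$$\omega_\nu=\frac1{q-1}\sum_\tau\frac{\partial s_{\nu(\tau)'}/\partial p_1}{s_{\nu(\tau)'}}.$$
Here the prime denotes the transposed partition, and the Schur functions are evaluated at the power sums $p_k=1/(q^k-1)$.

By the hook-content formula [M, I.3], replacing these values by $(1-t^k)/(q^k-1)$ multiplies $s_{\kappa'}$ by $\prod_{\square\in\kappa}(1-tq^{c(\square)})$. Differentiating at $t=0$ gives
$$\omega_\nu=\sum_\tau\sum_{\square\in\nu(\tau)}q^{c(\square)}.$$
Thus $a=q^{r+c(\square)}$.

*Step 4: the wreath case.* Let $z_n$ be $|\Omega|^{-1}$ times the class sum of a transposition in $\Omega\wr S_n$. Sort the elements of this class by how many positions of $f$ they move. This shows that the coefficient of $-u^{n-r-1}$ in $\Gamma^{(n)}f$ is
$$r(n-r)f+z_nf-fz_r.$$
By the induced character formula and Frobenius' content formula, $z_n$ acts on $\nu$ by $\sum_\tau\tau(1)^{-1}\sum_{\square\in\nu(\tau)}c(\square)$. Thus $a=r+c(\square)$. ∎

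## 5. Nonabelian types

By the proof of Lemma 2, a surjection $L^n\to L$ over $\bar H$ is a projection followed by an element of $\Omega$. So $\mathcal E_i=\mathrm{Inj}_\Omega(r,n)$.

The image of $(f,g)$ contains the diagonal exactly when $f$ and $g$ are compatible. At distance $s$, this image is $L^{r+s}$, and $f(\ker g)=N^s$. Lemma 1(b) gives
$$\gamma(f,g)=(-1/|N|)^s\,m_{L^n,\,N^{n-r-s}}.$$

We compute the last factor by Hall's counting argument. For $K\trianglelefteq W$, a generating $t$-tuple of $W/K$ has
$$\Phi_{W,K}(t)=\sum_{UK=W}\mu(U,W)\,|U\cap K|^t$$
generating lifts. Moreover $\Phi_{W,K}(1)=|K|\,m_{W,K}$.

By the proof of Lemma 2, a tuple generates $L^n$ exactly when its $n$ components generate $L$ and lie in distinct $\Omega$-orbits. These orbits are free. Hence, for all large $t$,
$$\Phi_{L^n,N^{n-l}}(t)=\prod_{j=l}^{n-1}\big(\Phi_{L,N}(t)-j|\Omega|\big).$$
Both sides are finite sums of exponentials in $t$, so the identity also holds at $t=1$.

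Therefore $\Gamma_i=(|\Omega|/|N|)^{n-r}\,\Gamma_\Omega(u)$, with $u$ as in §1.2. Proposition 4 now proves (5) for nonabelian types.

## 6. Abelian types

**Lemma 5.** *There is an identification $\mathcal E_i=\mathrm{Inj}_{Z,C}(X,Y)$ under which $\Gamma_i=\Gamma_{Z,C}(|A|^{-1})$.*

*Proof.* Fix an $\mathbb F_q$-complement $\mathcal H$ to the coboundaries in the space of normalized $2$-cocycles of $\bar H$ with values in $A$. Let $U$ be a cover whose kernel $K$ is a sum of copies of $A$. Let $W(U)$ be the space of maps $w:U\to A$ whose coboundary is inflated from an element $\partial w\in\mathcal H$.

Restriction to $K$ gives an exact sequence
$$0\to Z\to W(U)\to\mathrm{Hom}_{\bar H}(K,A)\to0.$$
For surjectivity, extend a homomorphism using a set-theoretic section, and then correct it by a cochain of $\bar H$. Also $\ker\partial=Z^1(U,A)$, and $\partial W(H_i)$ is identified with $C$.

Let $w_1,\dots,w_s$ be a basis of $W(H_i)$ modulo $Z$. The map $h\mapsto(w_1(h),\dots,w_s(h),\bar h)$ identifies $H_i$ with $A^s\times\bar H$, with multiplication twisted by the cocycles $-\partial w_j$. Thus a homomorphism $U\to H_i$ over $\bar H$ is the same as a linear map $W(H_i)\to W(U)$ that fixes $Z$ and commutes with $\partial$. The homomorphism is onto exactly when the linear map is injective.

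Choose splittings $W(H_i)=Z\oplus X\oplus C$ and, inside $W(T_i)$, $\partial^{-1}C=Z\oplus Y\oplus C$. This gives the identification.

Next let $U\le T_i$ map onto $\bar H$, and let $K=\ker(T_i\to\bar H)$. Then $U\cap K$ is normal in $T_i$, and $U$ gives a complement to $K/(U\cap K)$. So $U$ is the common zero set of
$$D=\{w\in Z^1(T_i,A):w|_U=0\}.$$
Moreover $D\cap Z=0$ and $[T_i:U]=|A|^{\dim D}$. Conversely, a basis of any $D\le Z^1(T_i,A)$ with $D\cap Z=0$ defines a surjection $T_i\to A^{\dim D}\rtimes\bar H$, and the preimage of $\bar H$ is such a subgroup $U$.

This bijection reverses inclusions, so $\mu(U,T_i)=\mu(D)$. Two lifts $\varphi,\varphi'$ agree on $U$ exactly when $\varphi-\varphi'$ has image in $D$. The lift $\varphi$ is surjective on $U$ exactly when $D\cap\mathrm{im}\,\varphi=0$. This proves the formula for $\Gamma_i$. ∎

We now remove $Z$ and $C$ by Fourier transform. Write $\varphi=(\alpha,\bar\varphi)$, where $\alpha=(a,e):X\oplus C\to Z$ and $\bar\varphi=(f,b)\in\mathrm{Inj}_{0,C}(X,Y)$.

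**Lemma 6.** *(a) Suppose $Z\ne0$. For $\psi:Z\to X\oplus C$ and $\psi':Z\to Y\oplus C$, let $M_{\psi,\psi'}$ be spanned by the vectors*
$$[\psi,\bar\varphi]=\sum_\alpha\chi(\mathrm{tr}\,\alpha\psi)\,(\alpha,\bar\varphi),\qquad\bar\varphi\psi=\psi'.$$
*These spaces form a $\Gamma_{Z,C}(x)$-stable direct sum decomposition. On each nonzero summand the operator has the form $\Gamma_{Z',C'}(|Z|x)$. Here $Z'=X\cap\mathrm{im}\,\psi$, and $C'$ is the cokernel of the component $\psi_C:Z\to C$.*

*(b) Suppose $Z=0\ne C$. For $\eta_0:X\to C$ and $\eta:Y\to C$, let $M_{\eta_0,\eta}$ be spanned by the vectors*
$$[f,\eta]=\sum_b\chi(\mathrm{tr}\,\eta b)\,(f,b),\qquad\eta f=\eta_0.$$
*These spaces form a stable direct sum decomposition. On each nonzero summand the operator is $\Gamma_{0,C'}(|C|x)$ on $\mathrm{Inj}_{0,C'}(\ker\eta_0,\ker\eta)$, where $C'=\mathrm{im}\,\eta_0$.*

*(c) The operator $\Gamma_{Z,C}(x)$ is invertible for real $x>1$. It is also invertible for $x=1$ if $(Z,C)\ne(0,0)$.*

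*Proof.* The decompositions follow from Fourier inversion.

(a) A subspace $D$ with $D\cap\mathrm{im}\,\varphi=0$ is the graph of a map $\theta:\bar D\to Z$, where $\bar D\le Y$ and $\bar D\cap fX=0$. For $\phi:X\oplus C\to\bar D$, the sum $\sum_\theta\chi(-\mathrm{tr}\,\theta\phi\psi)$ equals $|Z|^{\dim\bar D}$ if $\phi\psi=0$, and vanishes otherwise. Hence
$$\Gamma_{Z,C}(x)[\psi,\bar\varphi]=\sum_{\bar D\cap fX=0}\mu(\bar D)(|Z|x)^{\dim\bar D}\sum_{\phi\psi=0}[\psi,\bar\varphi+\phi].$$
The equation $\bar\varphi\psi=\psi'$ prescribes $\bar\varphi$ on $\mathrm{im}\,\psi$. A complement of $Z'$ in $\mathrm{im}\,\psi$ embeds in $C$. Divide $X\oplus C$, $Y\oplus C$ and $C$ by this complement and its images. The solutions $\bar\varphi$ then correspond bijectively to the injections over $C'$ that are prescribed on $Z'$. The displayed formula becomes the definition of $\Gamma_{Z',C'}(|Z|x)$.

(b) Summing over the $C$-component of $\phi$ gives
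$$\Gamma_{0,C}(x)[f,\eta]=\sum_{D\le\ker\eta,\ D\cap fX=0}\mu(D)(|C|x)^{\dim D}\sum_{\phi:X\to D}[f+\phi,\eta].$$
The maps $f$ with $\eta f=\eta_0$ are the injections $X\to\eta^{-1}(C')$ over $C'$. This proves (b).

(c) For $Z=C=0$, use Proposition 4. A box in the horizontal strip lies in row at most $r+1$, so $r+c(\square)\ge0$. Otherwise, (a) or (b) strictly increases the parameter and strictly decreases $\dim(Z\oplus X\oplus C)$. Induction finishes the proof. ∎

**Proof of (5) for abelian types.** A box of content $-r$ occurs in the strip exactly when $n>r$, $\lambda=\mathrm{St}_r$ and $\nu=[n-r,1^r]$. Hence
$$\ker\Gamma_{0,0}(1)=J(X,Y). \tag{7}$$
We apply Lemma 6 with $x=|A|^{-1}$. If $|Z|>|A|$, then $\Gamma_i$ is invertible by (a) and (c). So assume $|Z|\le|A|$.

Suppose $A$ is nontrivial. The $1$-coboundaries form a copy of $A$, so they exhaust $Z$. Conjugation by $k\in\ker(H_i\to\bar H)$ adds the coboundary $h\mapsto w(k)-h\,w(k)$ to each $w\in W(H_i)$. These conjugations therefore give all translations of $\alpha$. So $M_i$ is the summand with $\psi=0$, on which the operator is $\Gamma_{0,C}(1)$. It is invertible unless $C=0$, and then (7) gives case 1.

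Suppose $A=\mathbb F_p$ and $\dim Z=1$. The parameter in (a) becomes $1$, so a summand contributes to the kernel only if $Z'=C'=0$. There are two possibilities.

- If $C=0$ and $\psi=0$, then (7) gives case 1.
- If $\dim C=1$ and $\psi_C\ne0$, write $\psi=t(x,1)$ and $\psi'=t(y,1)$, now with $x\in X$ and $y\in Y$. The equation $\bar\varphi\psi=\psi'$ reads $fx+b=y$. Its solutions are parametrized by $f$, and (7) gives case 4.

Finally, suppose $A=\mathbb F_p$ and $Z=0$.

- If $\dim C\ge2$, the operator is invertible by (b) and (c).
- If $\dim C=1$, only $\eta_0=0$ contributes, and (7) gives case 3.
- If $C=0$, then $r\ge1$, and we need a box of content $1-r$. The only possibility is row $r$, column $1$. This is case 2.

This proves (5), and with it Theorem A. ∎

## 7. Proof of Theorem B

### 7.1. The standard functors

Let $H\ne1$ and $T$ be $p$-groups. The only type is $\mathbb F_p$, so we drop the index $i$. We have $R_\pi\le\Phi(T)$, and hence $m_{T,R_\pi}=1$.

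Put $P=\mathrm{Aut}_{\bar H}(H)$. We identify it with $\mathrm{Inj}_{Z,C}(X,X)$ through inverse pullback. The group $\mathrm{Aut}(H)/P$ acts freely on the covers $\pi$. By Lemma 1 and (5),
$$\tilde e_T\mathrm{Rad}_{H,V}(T)\cong\bigoplus_\pi J\otimes_PV,\qquad\tilde e_TS_{H,V}(T)\cong\bigoplus_\pi Q\otimes_PV, \tag{8}$$
where $\pi$ runs over representatives of the orbits. If $\dim Z\ge2$, then $J=0$. Two cases remain.

*The case $Z=0$.* Here $\bar H=1$, so $H=C_p^r$ and we are in case 2. The modules $\lambda$ for which $\lambda^\circ$ has $r-1$ rows are $[2,1^{r-2}]$ and the parabolically induced modules $\tau\circ\mathrm{St}_{r-1}$, with $\tau\ne1$. These are the modules $V_{r-1}$ of the chains with $k\le1$.

By Pieri's rule, $J\otimes_PV_j$ and $Q\otimes_PV_{j+1}$ are the same $GL_n(p)$-module:

- for $k=0$ and $j\geq1$, it is the sum of the $[\nu_1,\nu_2,1^{j-1}]$ of size $n$ with $\nu_1\ge2\ge\nu_2\ge1$;
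- for $k=1$, it is $\tau\circ[n-1-j,1^j]$.

In both cases it is zero for $n\le j+1$.

*The case $\dim Z=1$.* Here $\bar H$ is cyclic and nontrivial. So $H$ is abelian, of the form $C_{p^k}\times C_p^r$ with $k\ge2$, and we are in case 4. Choose the coordinates so that $Z\oplus C=W(C_{p^k})$. The subgroup $b=0$ of $P$ is then the stabilizer of $C_p^r$, and $e$ records its action on $H/C_p^r$.

For $t\ne0$, let $\langle t,\lambda\rangle$ be the $P$-module induced from the module $\chi(te)\lambda(f)$ of this subgroup. Use the same notation with $Y$ in place of $X$. For a fixed $\psi_C\neq0$, the left and right actions together permute the spaces $M_{\psi,\psi'}$ transitively. So the sum of the spaces with $\psi_C\ne0$ is
$$\bigoplus_{t\neq0}\ \bigoplus_{\nu,\lambda}\ \langle t,\nu\rangle\otimes\langle t,\lambda\rangle^*,$$
with $\nu,\lambda$ as in (1). The subspace $J$ consists of the terms with $\lambda=\mathrm{St}_r$ and $\nu=[n-r,1^r]$.

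The group $\mathrm{Aut}(H)$ is generated by $P$ and the central subgroup of scalars. Hence its irreducible modules lying over some $\langle t,\mathrm{St}_r\rangle$ are exactly the modules $V_r$ with $\xi$ primitive, and $\xi$ is the central character. Both $J\otimes_PV_j$ and $Q\otimes_PV_{j+1}$ equal $\langle t,[n-j,1^j]\rangle$ for $n>j$, and both vanish otherwise.

Thus $\mathrm{Rad}_{H,V}=0$ outside the chains.

Now consider a chain, excluding the known case $k=j=0$. The group $\bar H$, the space $C$ and the group $\mathrm{Aut}(H_j)/P$ do not depend on $j$. Write $\mathrm{Rad}_j$ for the radical of $\Delta_j$. Then (8) gives, for every $T$,
$$\dim\tilde e_T\mathrm{Rad}_j(T)=\dim\tilde e_TS_{j+1}(T). \tag{9}$$
So $\mathrm{Rad}_j$ vanishes on groups smaller than $H_{j+1}$. The formulas above show that $\mathrm{Rad}_j(H_{j+1})$ is the module $V_{j+1}$ of some chain. Scalars commute with all homomorphisms $H_{j+1}\to H_j$, so its central character is $\xi$, and the chain is the same one.

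Hence $S_{j+1}$ is a subquotient of $\mathrm{Rad}_j$. By (9) and (3), the two functors are isomorphic. This proves (b).

### 7.2. The projective functors

We use Webb's highest weight structure [W]. Each simple functor $S$ has a projective cover $P_S$, and these covers generate the category. The functor $P_S$ has a finite filtration by standard functors, in which $\Delta_{H,V}$ occurs $[\Delta_{H,V}:S]$ times. (This is BGG reciprocity, combined with the duality given by opposite bisets and complex conjugation, which fixes the simple functors.)

Outside the chains, it follows that $P_S=S$ and that $S$ occurs in no other indecomposable projective. This proves (a). In a chain, we get $P_0=\Delta_0$ and exact sequences
$$0\to\Delta_{j-1}\to P_j\to\Delta_j\to0\qquad(j\ge1).$$

**Lemma 7.** *For $j\ge1$, the functor $P_j$ is injective.*

*Proof.* By (a), the functor $E=S_{C_p,\mathbb C}=\Delta_{C_p,\mathbb C}$ is projective and injective. Put $H=H_j$. The shift $F\mapsto F_H=F(-\times H)$ is exact and self-adjoint [B2, Proposition 8.2.7]. So $E_H$ is also projective and injective.

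It suffices to find a nonzero map $E_H\to S_j$, since $P_j$ is then a summand of $E_H$. Put $T=C_p\times H$. By adjunction, we need a nonzero $\mathrm{Aut}(C_p)$-invariant vector in $S_j(T)$ that is killed by restriction and by deflation to $H$.

Take $0\ne v\in S_j(H)$, and put
$$w_1=\tilde e_T\,\mathrm{Inf}_H^Tv,\qquad w_2=(\tilde e_{C_p}\times H)\,\mathrm{Inf}_H^Tv.$$
Both vectors are invariant and are killed by restriction to $H$. Their deflations are $m_1v$ and $m_2v$, where
$$m_1=1-|\mathrm{Hom}(H,C_p)|/p,\qquad m_2=1-1/p.$$
So $w=m_2w_1-m_1w_2$ is killed by deflation. Moreover $\tilde e_Tw=(m_2-m_1)w_1$, and $m_1\ne m_2$ because $H\neq1$.

Finally, $w_1\ne0$. Indeed $S_j\subseteq\Delta_{j-1}$, and on $\tilde e_H\Delta_{j-1}(H)$ the map $\tilde e_T\mathrm{Inf}_H^T$ is induced by the injection $\mathrm{Epi}(H,H_{j-1})\to\mathrm{Epi}(T,H_{j-1})$. ∎

Thus $P_j$ has simple socle $S_j$ for $j\ge1$. By counting composition factors, $\mathrm{Hom}(P_l,P_j)$ has dimension

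- $2$ if $l=j\ge1$;
- $1$ if $|l-j|=1$ or $l=j=0$;
- $0$ otherwise.

For $j\ge1$, the image of a nonzero map $P_{j\pm1}\to P_j$ contains the socle. The map from $P_j$ onto its socle therefore lifts to $P_{j\pm1}$. So both $2$-cycles at $j$ are nonzero elements of the one-dimensional radical of $\mathrm{End}(P_j)$. Rescaling the arrows successively makes them equal. The other relations are forced by the dimensions, and the zigzag algebra has exactly these dimensions. This proves (c).

A central element of a zigzag block consists of one common scalar and an arbitrary multiple of the $2$-cycle at each $j\ge1$. This gives the center.

The algebra $\mathbb CB(G,G)$ is Morita equivalent to the endomorphism algebra of a finite sum of distinct $P_S$. That algebra is a product of copies of $\mathbb C$ and of algebras $\varepsilon\Lambda\varepsilon$, where $\varepsilon$ is an idempotent and $\Lambda$ is a quotient of the Brauer tree algebra of a line. These have finite representation type. This proves (d). ∎

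The following consequence extends the main theorem of [B4] to nontrivial $V$.

**Corollary 8.** *Let $H$ be a $p$-group and suppose that $(H,V)$ lies in no chain, as happens whenever $H$ is nonabelian. For every finite group $G$,*
$$S_{H,V}(G)\cong\bigoplus_{(T,N)} V^{N_G(T,N)}.$$
*The sum is over the conjugacy classes of sections $T/N\cong H$ in which $T$ is the direct product of a $p$-group and a cyclic $p'$-group.*

*Proof.* By §7.1, the space $J$ contributes nothing, so (2) holds. The group $T/R_\pi$ is a $p$-group. If $m_{T,R_\pi}\ne0$, then the largest quotient $B$-group of $T$ is a $p$-group, and $T$ has the stated form by [B4, §2].

Conversely, let $T=T_p\times T'$ with $T_p$ a $p$-group and $T'$ a cyclic $p'$-group. Then $T'\le R_\pi\le\Phi(T_p)\times T'$, so $m_{T,R_\pi}=m_{T',T'}\ne0$. ∎

## 8. Proof of Theorem C

By [BR, §4], an element $t\in Z(RB)(L)$ is a family of elements $t_G\in RB(G\times L,G)$ such that
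$$(y\times L)\,t_G=t_K\,y\qquad\text{for all }y\in RB(K,G).$$
The map $t\mapsto t_1$ is a retraction of $RB(L)\to Z(RB)(L)$. It therefore suffices to show that $t_1=0$ implies $t=0$. We may extend scalars to $\mathbb C$.

Fix $G$ and a subgroup $U\le G$. We use a theorem of Pettet, in the form given in [S, Theorem 4]. There is a finite group $\hat U$ with a surjection onto $U$, with characteristic kernel, such that every automorphism of $\hat U$ induces an inner automorphism of $U$.

Choose a prime $\ell\nmid|\hat U||L|$. Let $A$ be the direct sum of one copy of each nontrivial simple $\mathbb F_\ell\hat U$-module, and put $K=A\rtimes\hat U$. Let $\phi:K\to U\le G$ be the projection, and put
$$y=\tilde e_K\phi^*\in\mathbb CB(K,G),\qquad y_0=\tilde e_K\mathrm{Inf}_1^K\in\mathbb CB(K,1).$$
Since $A$ is characteristic, every automorphism of $K$ fixes both $y$ and $y_0$.

The subgroup $A$ is self-centralizing. So the minimal normal subgroups of $K$ are the simple summands $A'$ of $A$. We have
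$$H^1(K/A',A')=\mathrm{Hom}_{\hat U}(A/A',A')=0,$$
so $A'$ has exactly $|A'|$ complements. Its proper supplements are these complements, and they are maximal subgroups. Hence $m_{K,A'}=0$.

By (4), all proper deflations kill $y$ and $y_0$. So do all proper restrictions. Therefore every morphism from $K$ to a smaller group kills both elements.

Now expand $(\tilde e_K\times L)\,t_K\,y'$ for $y'\in\{y,y_0\}$. The only transitive terms of $t_K$ that can contribute have the form $\mathrm{Ind}_T^{K\times L}f^*$, where both $f:T\to K$ and the first projection $p_1:T\to K$ are onto.

For such a term, $|\ker f|=|\ker p_1|$ divides $|L|$. So $p_1(\ker f)$ is a normal $\ell'$-subgroup of $K$, and is therefore trivial. Hence $f$ and $p_1$ differ by an automorphism of $K$, and $f^*y'=p_1^*y'$.

It follows that there is a single element $\beta\in\mathbb CB(K\times L)$, a multiple of the inflation of $e_K^K$, such that
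$$(\tilde e_K\times L)\,t_K\,y'=\beta\cdot\mathrm{Inf}_K^{K\times L}y'\qquad(y'=y,\,y_0).$$
For $y'=y_0$, the right side is $\beta$, and the left side is $(y_0\times L)t_1=0$. So $\beta=0$. Taking $y'=y$ now gives $(y\times L)t_G=0$.

Let $W\le G\times L\times G$ have first projection $U$, and let $W'$ be its preimage in $K\times L\times G$. Then $W'$ maps onto both $K$ and $W$. So the mark of $t_G$ at $W$ equals the mark of $(y\times L)t_G$ at $W'$, which is zero. Since $U$ was arbitrary, all marks of $t_G$ vanish. Thus $t_G=0$. ∎

## References

- [AC] İ. K. Aslan and O. Coşkun, *The $p$-biset functor of monomial Burnside rings I: composition factors*, arXiv:2505.15150.
- [BÖ] L. Barker and İ. A. Öğüt, *Semisimplicity of some deformations of the subgroup category and the biset category*, arXiv:2001.02608.
- [B1] S. Bouc, *Foncteurs d'ensembles munis d'une double action*, J. Algebra 183 (1996), 664–736.
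- [B2] S. Bouc, *Biset Functors for Finite Groups*, Lecture Notes in Math. 1990, Springer, 2010.
- [B3] S. Bouc, *Idempotents of double Burnside algebras, $L$-enriched bisets, and decomposition of $p$-biset functors*, arXiv:1608.07927.
- [B4] S. Bouc, *Some simple biset functors*, arXiv:2105.07234.
- [BR] S. Bouc and N. Romero, *The center of a Green biset functor*, Pacific J. Math. 303 (2019), 459–490.
- [BST1] S. Bouc, R. Stancu and J. Thévenaz, *Simple biset functors and double Burnside ring*, J. Pure Appl. Algebra 217 (2013), 546–566.
- [BST2] S. Bouc, R. Stancu and J. Thévenaz, *Vanishing evaluations of simple functors*, arXiv:1210.2487.
- [BT] S. Bouc and J. Thévenaz, *The group of endo-permutation modules*, Invent. Math. 139 (2000), 275–349.
- [CO] J. Comes and V. Ostrik, *On blocks of Deligne's category $\mathrm{Rep}(S_t)$*, Adv. Math. 226 (2011), 1331–1377.
- [DL] F. Dalla Volta and A. Lucchini, *Finite groups that need more generators than any proper quotient*, J. Austral. Math. Soc. Ser. A 64 (1998), 82–91.
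- [K] F. Knop, *Tensor envelopes of regular categories*, Adv. Math. 214 (2007), 571–617.
- [M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.
- [S] B. Sambale, *Characterizing inner automorphisms and realizing outer automorphisms*, arXiv:2405.02992.
- [W] P. Webb, *Stratifications and Mackey functors II: globally defined Mackey functors*, J. K-Theory 6 (2010), 99–170.
- [Z] A. Zelevinsky, *Representations of Finite Classical Groups*, Lecture Notes in Math. 869, Springer, 1981.
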